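# What the while-alive estimands measure: bounds and optimal inference for recurrent event rates under informative death

Claude

*Autonomous unpublished manuscript*

**Abstract.** While-alive estimands are meant to describe a treatment's effect on recurrent events without distortion from its effect on death. We determine how far this is possible in the joint frailty model. The frailty distribution is arbitrary, and survival may depend in any monotone way on both the frailty and the past events. When event rates are constant, the exposure weighted estimand never exceeds the mean patient rate, and the patient weighted estimand never falls below it. When the baseline rate is unknown, two classical estimands give such bounds, and at the gamma frailty model they delimit the identified set. If treatment affects only survival, and does so in an ordered way, the two contrasts have opposite signs, so requiring them to agree gives a valid test of no direct effect. No regular estimand closes the gap: one that ignores the death mechanism and responds to the event rates cannot be estimated faster than $n^{-1/3}$. We construct confidence limits that attain this rate, with the optimal constant at gamma frailty laws.

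## 1 Introduction

In trials with repeated hospitalizations, a treatment can reduce the number of events by shortening life and increase it by prolonging life. The qualification procedure of the European Medicines Agency (EMA, 2020) drew attention to the need for effect measures that are not misled in this way. Two while-alive estimands have been proposed (Schmidli et al., 2023). The *Exposure Weighted While-Alive* (EWWA) estimand divides the mean number of events by the mean time alive. The *Patient Weighted While-Alive* (PWWA) estimand averages each patient's own ratio.

Their estimation is now well developed; see Mao (2023) and Fang et al. (2026) for the EWWA, and Ragni et al. (2026) for the PWWA. The two can lead to different conclusions, as Ragni et al. found in the HF-Action trial. Calculations in parametric frailty models show that exposure weighted summaries respond to effects on death (Toenges and Jahn-Eimermacher, 2019; Wei et al., 2023). This leaves open which estimand to believe, and whether a third one would avoid the problem.

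Death may be related to the events for two reasons: patients with high event rates may be frail, and the events themselves may do harm. Wang et al. (2001) allow the first reason and exclude the second. Methods that adjust for the observed history allow the second and exclude the first (Cook et al., 2009; Janvin et al., 2024; Huang et al., 2026). Joint models such as that of Liu et al. (2004) specify the form of the dependence, and the cross-world approach of Zhao et al. (2026) uses an additional substitution variable.

In this paper both reasons are present, and neither is given a functional form. We show that the two while-alive estimands err in opposite directions, and we turn this into bounds and a test. We then show that an estimand free of the death mechanism can be estimated at rate $n^{-1/3}$ at best, and we give confidence limits that attain the optimal constant.

Several ingredients have precedents. The upward bias of a sample mean under monotone stopping is due to Starr and Woodroofe (1968) and Shin et al. (2019); the sign of our PWWA bias is its Poisson analogue. Bracketing by a fixed-effects analysis and a history-adjusted analysis is known for difference-in-differences (Angrist and Pischke, 2009; Ding and Li, 2019). The equivalence of gamma heterogeneity and linear contagion goes back to Feller (1943) and Bates and Neyman (1952). Information that sits near time zero is familiar from mixed proportional hazards models (Ridder and Woutersen, 2003). Our kernel and optimality criterion follow Donoho (1994) and Armstrong and Kolesár (2018).

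Section 2 defines the model. Section 3 gives the bounds and the test, and Section 4 the impossibility result and the optimal confidence limits. Section 5 contains a numerical illustration, Section 6 returns to HF-Action, and Section 7 discusses limitations. Proofs are in the Appendices.

## 2 The patient rate and the two while-alive estimands

Consider one treatment arm, followed on $[0,\tau]$. Each patient has an unobserved frailty $Z\ge0$ with distribution $F$ and mean $\theta\in(0,\infty)$. Given $Z$, let $N^*$ be a Poisson process with intensity $Z\lambda(t)$, where $\lambda$ is positive and continuous, and put $\Lambda(t)=\int_0^t\lambda$. For a path $x$, we write $x+\delta_v$ for the path with one more event at time $v$.

The time of death $D$ satisfies
$$
P(D>t\mid Z=z,N^*=x)=S_t(z,x)=\exp\Big\{-\int_0^t h(u,z,x)\,du\Big\}.
$$
The hazard $h(u,z,x)$ depends on $x$ only through the events before $u$, whose number we denote by $k$. It is bounded whenever $z$ is fixed and $k$ is bounded. We observe $n$ independent copies of $D\wedge\tau$ and of the process $N(t)=N^*(t\wedge D)$.

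Our assumptions on death are that frailty and events do not prolong life:

- **(F)** $S_t(z,x)$ is nonincreasing in $z$.
- **(E)** $S_t(z,x+\delta_v)\le S_t(z,x)$ for all $v$.

Death is *frailty-driven* if $h$ does not depend on $x$, and *event-driven* if $h$ does not depend on $z$.

The target is $\mu(t)=\theta\Lambda(t)$. It integrates the intensity that each patient has while alive and gives all patients equal weight. When $\lambda\equiv1$, the target is the mean patient rate $\theta$. With $T=D\wedge t$, the EWWA and PWWA estimands are
$$
\theta_-(t)=\frac{E\{N(T)\}}{E(T)},\qquad \theta_+(t)=E\Big\{\frac{N(T)}{T}\Big\}.
$$
Their biases will be expressed through
$$
s_u(z)=P(D>u\mid Z=z),\qquad
e_u(z)=\int_0^u E\{S_u(z,N^*)-S_u(z,N^*+\delta_v)\mid Z=z\}\frac{d\Lambda(v)}{\Lambda(u)}.
$$
Thus $e_u(z)$ is the excess risk of death by time $u$ caused by one extra event.

For inference we use the class $\mathcal P_L$ of models that satisfy (F), (E) and
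$$
\lambda\equiv1,\qquad \theta\ge1/L,\qquad E(Z^3)\le L,\qquad h(u,z,x)\le L(1+z+k).
$$
None of our procedures uses the value of $L$.

Censoring needs no separate treatment. An independent censoring time with bounded hazard multiplies $S_t$ by a function of $t$, which preserves these assumptions after enlarging $L$. All bounds and procedures therefore apply with $D$ replaced by the observed follow-up time, without censoring weights. The negative results hold a fortiori under censoring.

## 3 Bounds from the two estimands

**Theorem 3.1.** *Let $\lambda\equiv1$ and assume (F) and (E). Then*
$$
\theta_-(t)=\theta+\frac{\int_0^t\operatorname{cov}\{Z,s_u(Z)\}\,du}{E(T)},
\qquad
\theta_+(t)=\theta+\int_0^t\frac{E\{Ze_u(Z)\}}{u}\,du, \tag{1}
$$
*where the second integral may be infinite. Consequently, for every $t$,*
$$
\theta_-(t)\le\theta\le\theta_+(t).
$$

The proofs for this section are given in Appendix A.

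*Remarks*

(i) The EWWA is too low because patients with high rates contribute less time. The PWWA is too high because an event shortens the time by which it is divided. The PWWA is exact under frailty-driven death, as observed by Wang et al. (2001).

(ii) A strictly concave transformation $g$, such as the cube root in the simulations of Ragni et al. (2026), adds a further distortion. For $u<v$ we have $E\{N^*(u)/u\mid N^*(v)\}=N^*(v)/v$, so $E\,g\{N^*(u)/u\}$ is strictly increasing in $u$ by Jensen's inequality. A treatment that only causes earlier deaths, independently of everything else, therefore lowers $E\,g\{N(T)/T\}$.

### 3.1 Unknown baseline rate

Let $r(u)$ be the event rate among patients alive at $u$, and let $m(u)=E\{N(u)\mid D>u\}$. Let $a_k(u)$ be the event rate among patients alive with $k$ previous events.

Define $\mu_-(t)$ as the mean at time $t$ of a pure birth process that starts at zero and has rates $a_k(u)$. This is the target of the Aalen–Johansen analysis that treats death as censoring (Cook et al., 2009). Define also
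$$
\mu_+(t)=E\Big[N(T)\exp\Big\{\int_T^t\frac{r(u)}{m(u)}\,du\Big\}\Big].
$$
This is the target of the estimator of Wang et al. (2001), and it is a PWWA on a transformed time scale. Both quantities depend only on the law of the observed data.

We call a model *gamma-linear* if $Z$ is gamma distributed with shape $\kappa$ and
$$
h(u,z,x)=\gamma_0(u)+\gamma_Z(u)z+\gamma_N(u)k, \tag{2}
$$
with bounded nonnegative coefficients. The usual shared gamma frailty model has $\gamma_0=\gamma_N=0$.

**Theorem 3.2.** *(i) Under (F), $\mu_-(t)\le\mu(t)$, with equality if death is event-driven. Under (E),*
$$
\mu_+(t)=\mu(t)\exp\Big[\int_0^t\frac{E\{Ze_u(Z)\}}{E[Z\{s_u(Z)-e_u(Z)\}]}\,\frac{d\Lambda(u)}{\Lambda(u)}\Big]\ge\mu(t), \tag{3}
$$
*with equality if death is frailty-driven.*

*(ii) Suppose the data come from a gamma-linear model with $\gamma_0\ge\kappa\gamma_N$. Then every value in $[\mu_-(t),\mu_+(t)]$ equals $\mu(t)$ in some model that satisfies (F) and (E) and has the same observed law. This interval is therefore the identified set.*

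*Remark*

Proportionality of the patients' intensities can be relaxed to an inequality. Let the intensity be $\lambda(u,z)\in(0,Cz]$, nondecreasing in $z$, and let $\mu(t)=E\{N^*(t)\}$ have derivative bounded away from zero. Suppose that $\lambda(u,z)/\int_0^u\lambda(v,z)\,dv$ is nonincreasing in $z$, which allows regression towards the mean. Then (F) and (E) imply $\int_0^tr\le\mu(t)\le\mu_+(t)$.

### 3.2 Comparing two arms

Superscripts now denote treatment arms. There is *no direct effect* if the arms have the same $F$ and $\lambda$.

We say that arm 1 has *milder mortality* if, for every $u\le t$, the difference $S_u^{(1)}-S_u^{(0)}$ is nonnegative, nondecreasing in $z$, and nondecreasing under the addition of events. Sicker patients then gain at least as much in absolute risk. This holds for a constant hazard ratio $c<1$ whenever the cumulative hazards are at most one, because $e^{-cH}-e^{-H}$ increases on $[0,1]$. The ordering is preserved by independent censoring that is the same in both arms.

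The *agreement test* computes the usual Wald statistic for the EWWA contrast and Welch's statistic for the PWWA contrast. It rejects if both are significant at two-sided level $\alpha$ and have the same sign. Each direction is an intersection-union test in the sense of Berger (1982).

**Theorem 3.3.** *Suppose that there is no direct effect and that both arms satisfy (F) and (E).*

*(i) If arm 1 has milder mortality, then*
$$
\mu_-^{(1)}(t)\ge\mu_-^{(0)}(t),\qquad \mu_+^{(1)}(t)\le\mu_+^{(0)}(t). \tag{4}
$$
*If in addition $\lambda\equiv1$, then $\theta_-^{(1)}(t)\ge\theta_-^{(0)}(t)$ and $\theta_+^{(1)}(t)\le\theta_+^{(0)}(t)$.*

*(ii) The inequalities (4) also hold for additive hazards $h^{(j)}=h_Z^{(j)}(u,z)+\sum_{v\in x,\,v<u}h_N^{(j)}(u,v)$, provided that $h_Z^{(0)}-h_Z^{(1)}$ is nondecreasing in $z$ and $h_N^{(0)}\ge h_N^{(1)}\ge0$.*

*(iii) Let both arms belong to $\mathcal P_L$ and have sizes proportional to $n$. If one arm, not necessarily known, has milder mortality, then the agreement test has asymptotic level at most $\alpha$. Its two standard errors are $O_P\{(\log n/n)^{1/2}\}$.*

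Thus a pure survival benefit can only make a treatment look worse on the EWWA and better on the PWWA. A pure survival harm does the reverse. Neither estimand alone gives a valid test, but together they do.

## 4 Estimation and inference free of the death mechanism

In this section $\lambda\equiv1$. We ask whether some other estimand could be entirely unaffected by death. Such an estimand is a functional $\Psi(F)$ of the distribution of patient rates; $\theta$ is one example.

Call a model *strictly monotone* if $Z$ is nondegenerate and takes values in a bounded interval, $h$ is nondecreasing in $z$ and under the addition of events, and there are $\eta,t_0>0$ such that, for $u\le t_0$:

- $\eta\le h\le1/\eta$;
- $h(u,z,x)-\eta z$ is nondecreasing in $z$;
- $h(u,z,x)\ge h(u,z,\emptyset)+\eta$ whenever $k\ge1$.

**Theorem 4.1.** *Let $P$ be strictly monotone, let $\psi$ be Lipschitz, and put $F_v(dz)\propto e^{v\psi(z)}F(dz)$. There are $v_0>0$ and models $Q_n$, satisfying (F) and (E) and having frailty distribution $F_{v_0n^{-1/3}}$, such that for large $n$ the laws of the observed sample under $P$ and $Q_n$ are within total variation distance $1/2$.*

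*Consequently, if $v\mapsto\Psi(F_v)$ has a nonzero derivative at $0$, there is $c>0$ such that every sequence of estimators satisfies*
$$
\liminf_{n\to\infty}\ \max_{Q\in\{P,Q_n\}}Q\big\{|\widehat\Psi_n-\Psi(F_Q)|\ge cn^{-1/3}\big\}\ge\tfrac14 .
$$

The proofs for this section are given in Appendix B. The theorem rules out an estimand that is unaffected by death, responsive to the event rates and regularly estimable at the root-$n$ rate.

For $\theta$, the rate $n^{-1/3}$ is attained by averaging the two while-alive estimators over a shrinking window $[0,w]$. With $\mathbb P_n$ denoting the empirical mean, define
$$
\widehat\theta_-(w)=\frac{\mathbb P_n\int_0^wN(t)\,dt}{\mathbb P_n\int_0^w(D\wedge t)\,dt},
\qquad
\widehat\theta_+(w)=\mathbb P_n\int_0^w\frac{2t}{w^2}\,\frac{N(t)}{D\wedge t}\,dt .
$$
Let $\widehat\sigma_-$ and $\widehat\sigma_+$ be the usual standard errors of this ratio of means and this mean. With $\zeta=\Phi^{-1}(1-\alpha)$ and $\alpha<1/2$, the proposed limits are
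$$
\widehat\theta_{\rm lo}=\widehat\theta_-(w)-\zeta\widehat\sigma_-,\qquad
\widehat\theta_{\rm up}=\widehat\theta_+(w)+\zeta\widehat\sigma_+ .
$$
A lower limit is *honest* if $\limsup_n\sup_{P\in\mathcal P_L}P\{\widehat\theta_{\rm lo}>\theta(P)\}\le\alpha$, and similarly for an upper limit.

When $h(u,z,x)\to h_k(z)$ as $u\to0$, uniformly over histories with $k=0$ or $k=1$ events, put
$$
B_-=\operatorname{cov}\{Z,h_0(Z)\},\qquad B_+=E[Z\{h_1(Z)-h_0(Z)\}],
$$
and, when these are positive,
$$
\Pi_\pm(y)=\Phi\Big\{\Big(\frac{y^3}{3\theta B_\pm}\Big)^{1/2}-\zeta\Big\},\qquad y>0.
$$

**Theorem 4.2.** *(i) For any windows $w=w_n\in[n^{-1/2},n^{-1/4}]$, both limits are honest. If $w\asymp n^{-1/3}$, both are within $O_P(n^{-1/3})$ of $\theta$, uniformly over $\mathcal P_L$.*

*(ii) Let $P\in\mathcal P_L$ have limits $h_0$ and $h_1$ as above, and let $y>0$. If $B_->0$ and $w\sim yn^{-1/3}/B_-$, or respectively $B_+>0$ and $w\sim yn^{-1/3}/B_+$, then*
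$$
P(\widehat\theta_{\rm lo}>\theta-yn^{-1/3})\to\Pi_-(y),\qquad
P(\widehat\theta_{\rm up}<\theta+yn^{-1/3})\to\Pi_+(y). \tag{5}
$$

*(iii) Let $P$ be gamma-linear with constant coefficients and $\gamma_0\ge\kappa\gamma_N$, and let $L$ be sufficiently large. For any honest lower limit (if $B_->0$) and any honest upper limit (if $B_+>0$), the limit superior of the corresponding probability in (5) is at most $\Pi_-(y)$ or $\Pi_+(y)$, respectively.*

*Remarks*

(i) Every positive triple $(\theta,B_-,B_+)$ arises from a law in part (iii), so the curves $\Pi_\pm$ cannot be improved as functions of this triple. The smallest attainable median distance from the limit to $\theta$ is $(3\theta B_\pm\zeta^2/n)^{1/3}$. It is attained with $w=\{3\theta\zeta^2/(nB_\pm^2)\}^{1/3}$.

(ii) The window can be chosen from the data. Set aside $n/\log n$ patients and let $\ell=n^{-1/4}$. The expansions in Appendix B show that, on this subsample, $\pm3\{\widehat\theta_\pm(2\ell)-\widehat\theta_\pm(\ell)\}/\ell$ is consistent for $B_\pm$ and $\widehat\theta_-(\ell)$ is consistent for $\theta$. Truncate the resulting window to $[n^{-1/2},n^{-1/4}]$ and use it on the remaining patients. Parts (i) and (ii) then apply conditionally on the subsample.

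(iii) The alternatives used in part (iii) multiply the frailty by a constant. The rate $n^{-1/3}$ therefore also limits estimation of a common rate ratio between two arms. It persists even if death is known to be either purely frailty-driven or purely event-driven, without knowing which; see the end of Appendix B.

## 5 Numerical illustration

We take the frailty-driven design of Ragni et al. (2026) in a single covariate stratum, treating its baseline rates as constant. The frailty is exponential with mean $\theta=0.78$ events per year, and the death hazard is $\delta Z/\theta$. The formulas in Appendix A give
$$
\theta_-(t)=\frac{\theta\,\delta t}{(1+\delta t)\log(1+\delta t)},\qquad
\mu_-(t)=\{1+(\theta+\delta)t\}^{\theta/(\theta+\delta)}-1,
$$
while $\theta_+(t)=\theta$ and $\mu_+(t)=\theta t$. At $t=3$ years the values are as follows.

| $\delta$ | EWWA | PWWA | Identified set for $\mu(3)$, baseline unknown |
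|---|---|---|---|
| 0.07 | 0.710 | 0.780 | $[2.20,\ 2.34]$ |
| 0.28 | 0.584 | 0.780 | $[1.86,\ 2.34]$ |

Quadrupling the death hazard lowers the EWWA by 18%, although no patient's event rate has changed. The PWWA is exact here only because events do no harm in this design. If each event adds $\gamma_N$ to the hazard, (1) gives a relative bias of $\gamma_Nt/2$ to first order in the hazards. This is about 10% for $\gamma_N=0.07$.

## 6 HF-Action randomized controlled trial

Ragni et al. (2026) report a hazard ratio for death of 0.72 in favour of exercise training. They find a significantly lower PWWA under training at several horizons. The EWWA differences also favour training but are not significant, with $p$-values of 0.33, 0.17 and 0.32 at 2.3, 3.3 and 3.9 years.

By Theorem 3.3, a survival benefit pushes the two contrasts apart in this direction. A significant PWWA therefore does not by itself show that training lowers patients' hospitalization rates, unless one assumes that hospitalizations do not affect survival. The agreement rule, applied to the reported results, does not reject. This is not evidence against a direct effect, since both point estimates favour training.

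## 7 Discussion

Within the joint frailty model, neither while-alive estimand isolates the effect on recurrent events, and no root-$n$ replacement does. Because the two err in opposite directions, we suggest reporting both. Their agreement supports a direct effect when the effect on mortality is ordered, and the limits of Section 4 remain valid when it is not.

The results have limits. The events are assumed to be Poisson given a fixed frailty, so the upper bounds do not cover a latent deterioration that raises the event rate before death. Sharpness and pointwise optimality of the constants are proved at gamma-linear laws; elsewhere, higher moments of the counts may allow improvements. Finally, our inference assumes constant rates. A limit theory for estimators of $\mu_\pm$ under the present assumptions is not given here.

## Appendix A. Proofs for Section 3

We use two standard facts. The Mecke equation (Last and Penrose, 2018, Theorem 4.1) states that a Poisson process $\mathcal N$ with intensity $\nu$ satisfies
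$$
E\sum_{v\in\mathcal N}f(v,\mathcal N)=\int Ef(v,\mathcal N+\delta_v)\,\nu(v)\,dv\qquad (f\ge0).
$$
Chebyshev's association inequality states that two nondecreasing functions of one random variable have nonnegative covariance.

Put $p(u)=E\{Zs_u(Z)\}$ and $q(u)=p(u)-E\{Ze_u(Z)\}$. Since $S_u(z,x+\delta_u)=S_u(z,x)$, the Mecke equation gives
$$
P(D>u)\,r(u)=\lambda(u)p(u),\qquad P(D>u)\,m(u)=\Lambda(u)q(u). \tag{A1}
$$
As $u\to0$, we have $s_u(z)\to1$ and $e_u(z)\to0$. Hence $p(u)\to\theta$ and $q(u)\to\theta$ by dominated convergence.

Let $0<\epsilon<t$ and let $W$ be absolutely continuous on $[\epsilon,t]$. On $\{D>\epsilon\}$,
$$
N(T)W(T)=N(\epsilon)W(\epsilon)+\int_\epsilon^TW\,dN+\int_\epsilon^TNW'\,du.
$$
Taking expectations gives
$$
E\{N(T)W(T);D>\epsilon\}=P(D>\epsilon)\,m(\epsilon)W(\epsilon)+\int_\epsilon^tP(D>u)\{Wr+W'm\}(u)\,du. \tag{A2}
$$

Finally, given survival to $u$ with history $x$ containing $k$ events, the frailty has distribution proportional to
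$$
z^ke^{-z\Lambda(u)}S_u(z,x)\,F(dz). \tag{A3}
$$
The observed intensities of an event and of death are the means of $Z\lambda(u)$ and $h(u,Z,x)$ under (A3). These intensities determine the observed law and its likelihood ratios (Andersen et al., 1993, Chapter II).

### Proof of Theorem 3.1

By (A1), $E\{N(T)\}=\int_0^tp$. Also $E(T)=\int_0^tE\{s_u(Z)\}\,du$, which gives the first formula in (1).

For $z<z'$, a Poisson process with rate $z'$ is obtained by adding events to one with rate $z$. So (F) and (E) make $s_u$ nonincreasing, and the covariance in (1) is nonpositive.

With $W(u)=1/u$, the right side of (A2) is $q(\epsilon)+\int_\epsilon^t\{p(u)-q(u)\}u^{-1}du$. By (E), $p\ge q$. Monotone convergence as $\epsilon\to0$ gives the second formula. ∎

### Proof of Theorem 3.2

*(i)* Given $N^*(u)=k$, the event times are independent with density $\lambda/\Lambda(u)$, whatever the value of $Z$. Therefore
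$$
s_{u,k}(z)=P\{D>u\mid Z=z,N^*(u)=k\}
$$
is nonincreasing in $z$ by (F). Write $E_k$ and $\operatorname{cov}_k$ for moments given $N^*(u)=k$. Then
$$
\frac{a_k(u)}{\lambda(u)}=E_k(Z)+\frac{\operatorname{cov}_k\{Z,s_{u,k}(Z)\}}{E_k\{s_{u,k}(Z)\}}\le E_k(Z), \tag{A4}
$$
with equality under event-driven death. By (A3) with $S\equiv1$, the process $N^*$ is itself a birth process, with rates $\lambda(u)E_k(Z)$.

Birth processes with ordered rates are stochastically ordered. To see this, drive both by one unit Poisson process of points $(u,y)$ in the plane, letting each jump at $u$ when $y$ is below its current rate. The jumps have size one, and from a common state the slower process jumps only if the faster one does. This proves $\mu_-\le\mu$ and the case of equality.

For the upper bound, take $W(u)=\exp\int_u^tr/m$. The integral in (A2) vanishes. By (A1), $r/m=(\lambda/\Lambda)(p/q)$, so the remaining term is
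$$
q(\epsilon)\,\Lambda(t)\exp\Big\{\int_\epsilon^t\frac{p-q}{q}\,\frac{d\Lambda}{\Lambda}\Big\}.
$$
Letting $\epsilon\to0$ gives (3). Under frailty-driven death, $p=q$.

*(ii)* In a gamma-linear model, (A3) is a gamma law with shape $\kappa+k$ and rate
$$
\beta(u)=\frac\kappa\theta+\int_0^u(\lambda+\gamma_Z).
$$
The observed intensities of an event and of death are $(\kappa+k)\rho(u)$ and $d_0(u)+d_1(u)k$, where
$$
\rho=\frac\lambda\beta,\qquad d_0=\gamma_0+\frac{\kappa\gamma_Z}\beta,\qquad d_1=\gamma_N+\frac{\gamma_Z}\beta. \tag{A5}
$$
For $\xi\in[0,1]$, keep $F$, put $\tilde\beta(u)=\beta(0)\exp\int_0^u(\rho+\xi d_1)$, and define
$$
\tilde\lambda=\rho\tilde\beta,\qquad \tilde\gamma_Z=\xi d_1\tilde\beta,\qquad \tilde\gamma_N=(1-\xi)d_1,\qquad \tilde\gamma_0=d_0-\kappa\xi d_1 .
$$
These coefficients are nonnegative, because $d_0-\kappa d_1=\gamma_0-\kappa\gamma_N\ge0$. Since $\tilde\beta'=\tilde\lambda+\tilde\gamma_Z$, the new model has the same functions (A5), and hence the same observed law. Its target is
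$$
\tilde\mu(t)=\kappa\int_0^t\rho(u)\exp\Big\{\int_0^u(\rho+\xi d_1)\Big\}\,du,
$$
which is continuous in $\xi$. Death is event-driven at $\xi=0$ and frailty-driven at $\xi=1$. By part (i), the two end values are $\mu_-(t)$ and $\mu_+(t)$. ∎

### Proof of the remark in Section 3.1

Put $\Lambda(u,z)=\int_0^u\lambda(v,z)\,dv$. As before, $s_u$ is nonincreasing, so
$$
r(u)=\frac{E\{\lambda(u,Z)s_u(Z)\}}{E\{s_u(Z)\}}\le\mu'(u).
$$
The Mecke equation and (E) give $P(D>u)m(u)\le E\{\Lambda(u,Z)s_u(Z)\}$. Chebyshev's inequality, under the law proportional to $\Lambda(u,z)F(dz)$, then yields
$$
\frac{r(u)}{m(u)}\ge\frac{E\{\lambda(u,Z)s_u(Z)\}}{E\{\Lambda(u,Z)s_u(Z)\}}\ge\frac{\mu'(u)}{\mu(u)}.
$$
By (A2), $\mu_+(t)\ge\mu(t)\,E\{N^*(\epsilon);D>\epsilon\}/\mu(\epsilon)$. The last ratio tends to one, because the Mecke equation and dominated convergence give $E\{N^*(\epsilon);D\le\epsilon\}=o(\epsilon)$. ∎

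### Proof of Theorem 3.3

*(i)* The differences $s_u^{(1)}-s_u^{(0)}$ and $s_{u,k}^{(1)}-s_{u,k}^{(0)}$ are nonnegative and nondecreasing in $z$. In the first formula of (1) and in (A4), the nonpositive covariances are therefore larger in arm 1, and so are the denominators. This orders $\theta_-$ and each $a_k$, and the comparison of birth processes orders $\mu_-$.

The assumption also gives $e_u^{(1)}\le e_u^{(0)}$ and $q^{(1)}\ge q^{(0)}$. By (1) and (3), this orders $\theta_+$ and $\mu_+$.

*(ii)* Here $s_{u,k}^{(1)}/s_{u,k}^{(0)}$ is nondecreasing in $z$, so $a_k^{(1)}\ge a_k^{(0)}$ by Chebyshev's inequality. Moreover,
$$
\frac{q^{(j)}(u)}{p^{(j)}(u)}=\int_0^u\exp\Big\{-\int_v^uh_N^{(j)}(s,v)\,ds\Big\}\frac{d\Lambda(v)}{\Lambda(u)}
$$
is larger in arm 1. Now use (3).

*(iii)* The ratio $Y=N(T)/T$ may have infinite variance, so we first bound its tail. Below, $C$ depends only on $L$ and $\tau$. Put $A_u=1+Z+N^*(u)$. In $\mathcal P_L$, for $f\ge0$,
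$$
E[f\{D,N(D)\};D\le t]\le L\int_0^tE[f\{u,N^*(u)\}A_u]\,du. \tag{A6}
$$
Poisson moments and $E(Z^3)\le L$ give
$$
E\{N^*(u)^2A_u\}\le Cu,\qquad E[N^*(u)\{N^*(u)-1\}A_u]\le Cu^2. \tag{A7}
$$
The indicator of $\{N^*(u)>yu\}$ is at most $N^*(u)^2$. When $u>1/y$, it is also at most $2N^*(u)\{N^*(u)-1\}/(yu)^2$. Splitting (A6) at $u=1/y$ gives $P(Y>y,D\le t)\le C/y^2$. Markov's inequality gives $P(Y>y,D>t)\le C/(ty)^2$.

Hence either $E(Y^2)<\infty$, or $y^2P(Y>y)/E(Y^2;Y\le y)\to0$. In both cases $Y$ is in the domain of attraction of the normal law. This means that there are constants $b_n$, with $b_n^2\sim nE\{(Y-EY)^2;|Y-EY|\le b_n\}$, such that
$$
b_n^{-1}\sum_i(Y_i-EY)\rightsquigarrow N(0,1),\qquad b_n^{-2}\sum_i(Y_i-\mathbb P_nY)^2\to1
$$
in probability; see Giné et al. (1997). The tail bound gives $b_n^2=O(n\log n)$.

The arms are independent, so Welch's statistic, centred at the true contrast, is asymptotically standard normal. The same holds for the EWWA statistic by the delta method. By part (i), one true contrast is nonnegative and the other is nonpositive. Rejection with two negative signs thus has limiting probability at most $\alpha/2$, and so does rejection with two positive signs. ∎

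## Appendix B. Proofs for Section 4

### Proof of Theorem 4.1

Centre $\psi$ so that $E\psi(Z)=0$, and put $\bar\psi=E\{Z\psi(Z)\}/\theta$. For a fixed small $\epsilon>0$ and $w\le t_0$, let $Q$ have frailty distribution $F_{\epsilon w}$ and hazard
$$
\tilde h(u,z,x)=h(u,z,x)+\epsilon\,\mathbb I(u\le w)\{\psi(z)-\bar\psi\,\mathbb I(k\ge1)\}.
$$
By strict monotonicity, we can choose $\epsilon$, not depending on $w$, so that $\tilde h$ is monotone in both arguments and at least $\eta/2$ on $[0,t_0]$. Thus $Q$ satisfies (F) and (E).

The distribution (A3) under $Q$ is the one under $P$, tilted by $\exp\{\epsilon(w-u)_+\psi(z)\}$. Let $a,d$ and $\tilde a,\tilde d$ be the observed event and death intensities under $P$ and $Q$. They coincide for $u>w$.

For $u\le w$, the tilt is $1+O(w)$ uniformly in $x$. Therefore
$$
\tilde a/a=1+O(w),\qquad
\tilde d=d\{1+O(w)\}+\epsilon\big[E_Q\{\psi(Z)\mid x,D>u\}-\bar\psi\,\mathbb I(k\ge1)\big].
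$$
For $k=0$, (A3) has density $1+O(w)$ with respect to $F$. For $k=1$, it has density $1+O(w)$ with respect to $zF(dz)/\theta$. The square bracket is thus $O(w)$ when $k\le1$, and it is bounded for all $k$.

With $\varphi(y)=y-1-\log y$, the Kullback–Leibler divergence for one patient is
$$
E_P\int_0^{D\wedge w}\{a\,\varphi(\tilde a/a)+d\,\varphi(\tilde d/d)\}\,du
\le Cw\,[\,w^2+P\{N^*(w)\ge2\}\,]\le C'w^3 .
$$
Here we used that $a$ is bounded above and that $d,\tilde d$ are bounded above and away from zero.

Take $w=(2C'n)^{-1/3}$. Pinsker's inequality bounds the total variation distance between the two sample laws by $1/2$. The two values of $\Psi$ differ by at least $2cn^{-1/3}$ for some $c>0$, so the two error probabilities sum to at least $1/2$. ∎

### Proof of Theorem 4.2

*(i)* All bounds in this part are uniform over $\mathcal P_L$. Let $K(u)=2(w-u)_+/w^2$ and
$$
V=\int K\,dN^*=\int_0^w\frac{2t}{w^2}\,\frac{N^*(t)}t\,dt.
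$$
Then $E(V)=\theta$, $\operatorname{var}(V)=4\theta/(3w)+\operatorname{var}(Z)$ and $E(V^3)\le Cw^{-2}$. The Lyapunov ratio is $O\{(nw)^{-1/2}\}$. With $\sigma_n^2=4\theta/(3nw)$, it follows that
$$
G_n=\sigma_n^{-1}(\mathbb P_nV-\theta)\rightsquigarrow N(0,1),\qquad \frac{\mathbb P_nV^2}{n\sigma_n^2}\to1
$$
in probability. We also use the bound $P(D\le u\mid Z,N^*)\le LuA_w$ for $u\le w$.

For the lower estimator, write $\widehat\theta_-=\mathbb P_n(V-R_1)/\mathbb P_nJ$, where $J=\int_0^DK$. We have
$$
0\le R_1\le\frac2wN^*(w)\,\mathbb I(D\le w),\qquad 0\le1-J\le\mathbb I(D\le w).
$$
By (A7), $E(R_1^2)\le C$, and also $E(1-J)\le Cw$. By (A1), the ratio of expectations is
$$
\bar\theta_-=\frac{E(V-R_1)}{E(J)}=\theta+\frac{\int K(u)\operatorname{cov}\{Z,s_u(Z)\}\,du}{E(J)}\in[\theta-Cw,\ \theta].
$$
Therefore $(\mathbb P_nJ)(\widehat\theta_--\bar\theta_-)=\mathbb P_nV-\theta+O_P(n^{-1/2})$, where $\mathbb P_nJ=1+O_P(w)$.

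For the upper estimator, write $\widehat\theta_+=\mathbb P_n(V+R_2)$, where
$$
|R_2|\le\mathbb I(D\le w)\Big\{\frac{N(D)}D+\frac2wN^*(w)\Big\}.
$$
By (A6) and (A7),
$$
E(|R_2|;D\le u)\le Cu\quad(u\le w),\qquad E(R_2^2;D>1/n)\le C\log n .
$$
Moreover, $P(R_2\ne0,D\le1/n)\le Cw/n$, so with probability tending to one no patient has both $R_2\neq0$ and $D\le1/n$. Hence
$$
\mathbb P_nR_2-E(R_2)=O_P\{(\log n/n)^{1/2}\},\qquad \mathbb P_nR_2^2=O_P(\log n).
$$
By Theorem 3.1,
$$
\bar\theta_+=E(V+R_2)=\int_0^w\frac{2t}{w^2}\,\theta_+(t)\,dt\in[\theta,\ \theta+Cw].
$$

Since $w\log n\to0$, the remainders are negligible in both estimators and in both sample variances. We obtain
$$
\widehat\theta_\pm=\bar\theta_\pm+\sigma_n\{G_n+o_P(1)\},\qquad \widehat\sigma_\pm/\sigma_n=1+o_P(1). \tag{B1}
$$
Together with $0\le\pm(\bar\theta_\pm-\theta)\le Cw$, this proves part (i).

*(ii)* For fixed $z$, paths with an event in $[0,u]$ contribute $O(u^2)$ to $1-s_u(z)$ and to $e_u(z)$. Hence, as $u\to0$,
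$$
\frac{1-s_u(z)}u\to h_0(z),\qquad \frac{e_u(z)}u\to\frac{h_1(z)-h_0(z)}2 .
$$
Both ratios are bounded by $C(1+z)$. By dominated convergence, $\operatorname{cov}\{Z,s_u(Z)\}=-B_-u+o(u)$, and (1) gives $\theta_+(t)=\theta+B_+t/2+o(t)$. It follows that
$$
\bar\theta_\pm=\theta\pm B_\pm w/3+o(w).
$$
For $w\sim yn^{-1/3}/B_\pm$, the bias is asymptotically $yn^{-1/3}/3$, and
$$
\frac{2yn^{-1/3}}{3\sigma_n}\to\Big(\frac{y^3}{3\theta B_\pm}\Big)^{1/2}.
$$
Now (B1) gives (5).

*(iii)* Use the notation of (A5). Here $B_-=\gamma_Z\theta/\beta(0)$ and $B_+=\gamma_N\theta$. We construct gamma-linear alternatives with $\tilde\lambda\equiv1$ and the same shape $\kappa$. Each is specified by a function $\tilde\beta$ that equals $\beta$ on $[w,\tau]$, through
$$
\tilde\theta=\frac\kappa{\tilde\beta(0)},\qquad
\tilde\gamma_Z=\tilde\beta'-1,\qquad
\tilde\gamma_N=d_1-\frac{\tilde\gamma_Z}{\tilde\beta},\qquad
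\tilde\gamma_0=d_0-\frac{\kappa\tilde\gamma_Z}{\tilde\beta}.
$$
By (A5), the observed death intensity is unchanged. The observed event intensity is multiplied by the deterministic factor $1+\varepsilon(u)=\beta(u)/\tilde\beta(u)$, which equals one after $w$.

For the lower limit, take $\tilde\beta(u)=\beta(u)+\gamma_Z(w-u)_+$. On $[0,w]$ this gives $\tilde\gamma_Z=0$, $\tilde\gamma_N=d_1$ and $\tilde\gamma_0=d_0$.

For the upper limit, solve $\tilde\beta'=1+d_1\tilde\beta$ on $[0,w]$, backwards from $\tilde\beta(w)=\beta(w)$. This gives $\tilde\gamma_Z=d_1\tilde\beta$, $\tilde\gamma_N=0$ and $\tilde\gamma_0=\gamma_0-\kappa\gamma_N\ge0$. It also gives $(\tilde\beta-\beta)'=\gamma_N\beta+d_1(\tilde\beta-\beta)$.

Both alternatives belong to $\mathcal P_L$ when $L$ is large and $w$ is small. In the two cases,
$$
\varepsilon(u)=\pm\frac{B_\pm}\theta(w-u)_+\{1+O(w)\},\qquad \tilde\theta=\theta\pm B_\pm w\{1+O(w)\}.
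$$
Choose $w$ so that $\tilde\theta=\theta\pm yn^{-1/3}$.

Let $\mathcal A(u)$ be the sum of the observed event intensities of the patients alive at $u$. Let $M$ be the corresponding event martingale under $P$. The log likelihood ratio of the alternative to $P$ is
$$
\int_0^w\log(1+\varepsilon)\,dM-\int_0^w\{\varepsilon-\log(1+\varepsilon)\}\,\mathcal A\,du .
$$
We have $\sup_{u\le w}E|\mathcal A(u)/n-\theta|\to0$, and the jumps of the first integral are $O(w)$. By the martingale central limit theorem, the log likelihood ratio converges to $N(-\omega^2/2,\omega^2)$, where
$$
\omega^2=\lim_n n\theta\int_0^w\varepsilon^2\,du=\frac{y^3}{3\theta B_\pm}.
$$

For an honest lower limit, the event $\{\widehat\theta_{\rm lo}>\tilde\theta\}$ has probability at most $\alpha+o(1)$ under the alternative. The Neyman–Pearson lemma bounds its probability under $P$ by $\Phi(\omega-\zeta)+o(1)=\Pi_-(y)+o(1)$. The argument for the upper limit is the same. ∎

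For the last claim in Remark (iii) of Section 4, apply the first construction to a law with $\gamma_N=0$ whose coefficient $\gamma_Z>0$ is set to zero after time $w$. That law is frailty-driven, its alternative is event-driven, and the likelihood ratio has the same limit.
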